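# An exact signature of spatially correlated noise in two-dimensional electronic spectroscopy

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate how correlations between site-energy fluctuations can be determined from two-dimensional (2D) electronic spectra without solving the exciton dynamics. We show that the response has a cusp at zero coherence time, where the rephasing and non-rephasing signals meet, and that no excited-state pathway contributes to it. The initial slope of the cusp along the detection time equals a dipole-weighted sum of bath response functions. This sum rule holds for any number of pigments, any electronic coupling and static disorder, and any strength, memory and temperature of the bath. We identify a combination of two polarizations for which the slope vanishes whenever the baths are local. For a dimer with non-parallel dipoles, the same combination gives the cross-spectral density at every frequency, whereas linewidth sum rules give its zero-frequency limit and assume white noise or weak coupling. We bound the error caused by a pump of finite duration. Finally, for a model dimer, we recover the covariance of the static disorder separately from the dynamical correlations.

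## I. Introduction

Electronic excitations in a light-harvesting system move between pigments whose transition energies fluctuate with the surrounding nuclei. A fluctuation shared by two pigments leaves their energy difference unchanged. Spatial correlations in the noise therefore control the rate of exciton relaxation and the lifetime of inter-excitonic coherence.

Two-dimensional electronic spectroscopy (2DES) follows these processes in time [1]. Long-lived beats in photosynthetic complexes [2] prompted the proposal that the protein provides highly correlated noise [3]. Atomistic simulations did not support this proposal [4], and the beats are now largely assigned to vibrational and vibronic motion [5,6]. That assignment does not establish whether the noise is correlated, and a direct measurement of the correlations remains desirable.

Several signatures have been proposed. Redfield simulations showed that cross-peaks are sensitive to correlations [7]. Lim *et al.* [8] studied a dimer with the non-secular Bloch-Redfield equation. They found that correlations suppress non-secular oscillations and make the peaks of the beating map symmetric, and suggested using the asymmetry to estimate the degree of correlation. Peak tilts in fifth-order spectra have been considered for the same purpose [9].

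The strongest quantitative result known to us is the sum rule of Bittner and Silva-Acuña [10], accompanied by a fitting method [11]. It relates the double-quantum and single-quantum linewidths to the zero-frequency cross-covariance of the noise. The rule is exact for white noise at any electronic coupling, and extends to baths with memory within Bloch-Redfield theory. It requires homogeneous linewidths, together with the rates of incoherent transfer and annihilation. It does not give the correlation at the exciton splitting, which is the frequency that drives relaxation.

For a single chromophore, the bath can be characterized in more detail, using the short-time behavior of photon echoes [12,13] or resonance Raman spectra [14]. De Wit *et al.* [15] showed that, in a three-level system, a ground-state pathway selected by the pulses yields a spectral density at short coherence and detection times. In a congested aggregate, the ground-state pathways overlap with stimulated emission and excited-state absorption, which depend on the unknown exciton dynamics.

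In this work, we show that the excited-state pathways can be removed exactly. They are smooth in the arrival times of the two pump pulses, whereas the ground-state pathway depends on which pulse arrives first. This leads to a non-perturbative sum rule for the spectral-density matrix. We obtain from it a test for local baths in an arbitrary aggregate, and a closed formula for the cross-spectral density of a dimer. All results are analytical, and their derivations are given in the Appendices.

## II. The Model

We consider $N$ pigments and set $\hbar=1$. The Hamiltonian conserves the number of electronic excitations. In the ground state it reduces to a bath Hamiltonian $H_B$, and in the single excitation subspace it is

$$H_1=H_B+\sum_{j,k}h_{jk}|j\rangle\langle k|+\sum_jB_j|j\rangle\langle j|+H_d .\tag{1}$$

The real symmetric matrix $h$ contains the site energies and electronic couplings. Static disorder is described by a distribution of $h$ with finite moments. The bath operator $B_j$ modulates the energy of site $j$. The optional term $H_d$ describes dark states, such as charge-transfer states or traps, and their coupling to the sites, with $\langle j|H_d|k\rangle=0$.

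The Hamiltonian of the doubly excited states is arbitrary, as are the bounded dipole operators leading to them. The transition dipoles $\vec d_j$ from the ground state are independent of the nuclear coordinates.

The bath is initially thermal at inverse temperature $\beta$ and is invariant under time reversal. It need not be harmonic or weakly coupled. We take $\langle B_j\rangle=0$, and assume that $B_j$ and the couplings to dark states have finite variance. The bath response functions and spectral densities are defined by

$$\chi_{jk}(t)=i\langle[B_j(t),B_k(0)]\rangle=2\int_0^\infty d\omega\,\mathcal J_{jk}(\omega)\sin\omega t .\tag{2}$$

By the fluctuation-dissipation theorem [16], the dynamical part of the symmetrized correlation function is

$$C_{jk}(t)=\int_0^\infty d\omega\,\mathcal J_{jk}(\omega)\coth(\beta\omega/2)\cos\omega t .\tag{3}$$

For local baths, operators belonging to different sites commute, so that $\mathcal J_{jk}=0$ for $j\ne k$.

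The system of Ref. [8], which we call *the model dimer*, is a special case. It has a coupling $h_{12}=J$, orthogonal dipoles of unit length, and no dark states or biexciton binding. Its harmonic bath has $\mathcal J_{11}=\mathcal J_{22}=\mathcal J$ and $\mathcal J_{12}=c\,\mathcal J$, where $c=e^{-r/\xi}$ for a separation $r$ and correlation length $\xi$. Harmonic baths are understood to have an ultraviolet cutoff, which may be arbitrarily high.

We denote the total rephasing and non-rephasing responses by $S_{\rm R}(t_1,t_2,t_3)$ and $S_{\rm N}(t_1,t_2,t_3)$. Each includes ground-state bleaching (GSB), stimulated emission (SE) and excited-state absorption (ESA). They are evaluated for impulsive pulses within the rotating wave approximation, with exact propagation of the system and bath. The first two pulses (the pump) have polarization $\hat e$. The third pulse and the detected field (the probe) have polarization $\hat e'$.

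## III. Results

Before deriving the sum rule, we explain why *linewidths and non-secular oscillations* are not sufficient. In the model dimer, the common and difference coordinates [17],

$$a=(B_1+B_2)/2,\qquad b=(B_1-B_2)/2,$$

are independent and have spectral densities $(1\pm c)\mathcal J/2$. They couple to $n_1+n_2$ and $n_1-n_2$, respectively, where $n_j$ is the occupation of site $j$.

The operator $n_1+n_2$ commutes with the electronic Hamiltonian. For a homodimer, $n_1-n_2$ only connects the two excitons, which are split by $\Delta=2|J|$. The Bloch-Redfield generator of Ref. [8] therefore depends on the bath only through $(1+c)\mathcal J'(0)$ and $(1-c)\mathcal J(\Delta)$. Any $c<1$ can be exchanged for any other by rescaling $\mathcal J$ near these two frequencies. Every spectrum computed from that generator, including the double-quantum spectrum, is then unchanged. Unless the shape of $\mathcal J$ is assumed, these spectra do not determine $c$.

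The non-secular mixing adds no independent information, even beyond Redfield theory. Since the bath coupling commutes with $n_1-n_2$, the inter-excitonic coherences of a homodimer obey the exact continuity equation $\dot\rho_{12}+\dot\rho_{21}=i\Delta(\rho_{12}-\rho_{21})$, familiar from the spin-boson model [18]. At a simple pole $-\Gamma+iv$ of their Laplace transforms, the residues $y_{12}$ and $y_{21}$ must therefore satisfy

$$\left|\frac{y_{21}}{y_{12}}\right|^2=\frac{\Gamma^2+(\Delta-v)^2}{\Gamma^2+(\Delta+v)^2}.\tag{4}$$

The mixing is thus fixed by the frequency and damping of the beat. The values $\Gamma=53$, $v=193$ and $\Delta=200\ {\rm cm}^{-1}$ of Ref. [8] give $|y_{21}/y_{12}|=0.135$, compared with $0.133/0.991\approx0.134$ found there.

We now introduce an observable that does determine the correlations. We join the two responses along a signed coherence time $\tau$, and measure the waiting time $T>0$ from the *midpoint* of the pump pulses:

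$$S(\tau,T,t_3)=\begin{cases}S_{\rm R}(\tau,\,T-\tau/2,\,t_3),&\tau\ge0,\\ S_{\rm N}(-\tau,\,T+\tau/2,\,t_3),&\tau\le0.\end{cases}$$

This function is continuous at $\tau=0$, but its slope is not. We define the *cusp* as the jump in the slope,

$$K(T,t_3)=\partial_\tau S\big|_{0^+}-\partial_\tau S\big|_{0^-}=\big[\partial_{t_1}S_{\rm R}+\partial_{t_1}S_{\rm N}-\partial_{t_2}S_{\rm R}\big]_{t_1=0,\ t_2=T}.\tag{5}$$

In Appendix A we show that SE and ESA do not contribute to $K$ at any $T$ or $t_3$. We also show that $K(T,0)=0$ and that

$$\boxed{\;-i\,\partial_{t_3}K(T,t_3)\Big|_{t_3=0}=\sum_{j,k}(\hat e\cdot\vec d_j)^2\,(\hat e'\cdot\vec d_k)^2\,\chi_{kj}(T).\;}\tag{6}$$

This sum rule is our main result. It contains no expansion in the electronic or bath coupling. The site energies, the couplings, the static disorder, the dark states and the doubly excited states are all absent from its right-hand side. The left-hand side is a first moment along the detection frequency, so individual peaks need not be resolved.

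We next consider an *isotropic sample*, measured with parallel and perpendicular pump and probe polarizations. We form

$$K_{\rm iso}=3(K_\parallel+2K_\perp),\qquad K_\times=3(3K_\perp-K_\parallel),$$

and take the sine transforms of their slopes,

$$\mathcal K_p(\omega)=\frac1\pi\int_0^\infty dT\,\sin(\omega T)\,\big[-i\partial_{t_3}K_p\big]_{t_3=0},\qquad p={\rm iso},\times .$$

The rotational average of Eq. (6), given in Appendix B, leads to

$$\mathcal K_{\rm iso}(\omega)=\sum_{j,k}|\vec d_j|^2|\vec d_k|^2\,\mathcal J_{jk}(\omega),\qquad \mathcal K_\times(\omega)=2\sum_{j<k}|\vec d_j\times\vec d_k|^2\,\mathcal J_{jk}(\omega).\tag{7}$$

No autocorrelation appears in $\mathcal K_\times$. It therefore *vanishes at every frequency for local baths*, however delocalized the excitons are. Within Eq. (1), a nonzero value proves that different pigments share bath motion at that frequency.

A converse holds when the correlations are non-negative, as in Ref. [8]. Every non-parallel pair then obeys

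$$0\le\mathcal J_{jk}(\omega)\le\frac{\mathcal K_\times(\omega)}{2|\vec d_j\times\vec d_k|^2}.\tag{8}$$

A single upper limit on $\mathcal K_\times$ thus limits the correlations of all such pairs.

For a *dimer* with non-parallel dipoles, no assumption on the sign is needed, and Eq. (7) gives

$$\mathcal J_{12}(\omega)=\frac{\mathcal K_\times(\omega)}{2|\vec d_1\times\vec d_2|^2}.\tag{9}$$

If the two sites have equal spectral densities and dipoles of equal length at an angle $\phi$, the correlation coefficient is

$$c(\omega)=\frac{\mathcal J_{12}(\omega)}{\mathcal J_{11}(\omega)}=\frac{\mathcal K_\times(\omega)}{\mathcal K_{\rm iso}(\omega)\sin^2\phi-\mathcal K_\times(\omega)}.\tag{10}$$

This ratio needs no absolute calibration. For the model dimer it becomes

$$e^{-r/\xi}=\lim_{t_3\to0}\frac{3K_\perp-K_\parallel}{2K_\parallel-K_\perp},\tag{11}$$

at every $T$ with $\chi_{11}(T)\ne0$. Equivalently, the anisotropy $(K_\parallel-K_\perp)/(K_\parallel+2K_\perp)$ tends to $(2-c)/[5(1+c)]$. It falls from $0.4$ for local baths to $0.1$ for a fully shared bath.

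Unequal site baths can also be resolved. For a heterodimer with a harmonic bath and no dark states, Appendix B shows that the second derivative of the cusp separates $\mathcal J_{11}$ from $\mathcal J_{22}$, given the mean electronic Hamiltonian. The entire spectral-density matrix then follows in closed form.

For an oriented sample, Eq. (6) gives every $\mathcal J_{jk}$ directly if the dyads $\vec d_j\vec d_j^{\,T}$ are linearly independent, which allows up to six pigments. This is because the vectors with components $(\hat e\cdot\vec d_j)^2$ then span $\mathbb R^N$ as $\hat e$ is varied.

So far we have assumed impulsive excitation. The cusp can also be measured with a *pump of finite duration*. Let the pump have a smooth real envelope $f(s)$ of compact support, with $\int f^2ds=1$, and let it end before the impulsive probe arrives. Let $\bar P(T,t_3)$ be the pump-probe signal averaged over two carriers, detuned by $\pm\delta$ from the center of the absorption band. In Appendix C we show that

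$$\left|\delta^2\bar P(T,t_3)+\int ds\,f(s)^2K(T-s,t_3)\right|\le\frac{w\,(4\kappa_0\kappa_4+\kappa_2^2)}{\delta^2}.\tag{12}$$

Here $w$ is set by the probe dipoles, and the constants $\kappa_p$ depend on the envelope and on the moments of the linear absorption spectrum up to order $2p$. The bound is uniform in $T$ and $t_3$. A detuned pump therefore measures the cusp, smoothed over the pulse duration, with a controlled error.

Finally we turn to *inhomogeneous broadening*. Static disorder does not enter Eq. (6), so it cannot imitate a dynamical correlation. In the model dimer, its own covariance can be recovered from the smooth part of the signal.

Let the static site energies be Gaussian, with equal variances $s_{11}$, covariance $s_{12}$ and mean difference $\epsilon$. In the frame rotating at the mean site energy, we define

$$Y=3(3S_\parallel-4S_\perp),\qquad Y_0=Y\big|_{t_3=0},\qquad Y_1=\Big(i\partial_{t_3}-\tfrac i2\partial_T\Big)Y\Big|_{t_3=0}.$$

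For $q=0,1$, let $M_{0q}(T)$ be the value of $Y_q$ at $\tau=0$. Let $M_{1q}(T)$ be the mean of the two one-sided values of $-i\partial_\tau Y_q$ there. We write $\chi_{a,b}=(\chi_{11}\pm\chi_{12})/2$, and define $C_{a,b}$ and $s_{a,b}$ in the same way. Appendix D shows that

$$M_{01}=-M_{00}\int_0^T\chi_a\,dt,\tag{13}$$

$$M_{11}+M_{10}\int_0^T\chi_a\,dt-M_{00}C_a-4C_b=s_aM_{00}+4s_b+\epsilon^2+8J^2 .\tag{14}$$

Equation (13) provides a second determination of $\chi_a$, and hence a consistency test. The left-hand side of Eq. (14) is known from the signal together with Eqs. (3) and (7). Since $M_{00}=4-8J^2T^2+\dots$, the function $M_{00}(T)$ gives $J^2$ and is not constant when $J\ne0$. A plot of the left-hand side against $M_{00}(T)$ is then an exact straight line. Its slope gives $s_a$ and, for known $\epsilon$, its intercept gives $s_b$. This determines $s_{12}=s_a-s_b$.

## IV. Discussion

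In Ref. [8], correlations were inferred from the asymmetry of the peaks, for a spectral density chosen so that relaxation dominates the broadening. Equation (11) replaces this indication by an equality that holds for every spectral density and coupling strength. The signal in Eq. (6) is absent from that treatment because the bath is returned to equilibrium in each time interval, which makes the GSB independent of $t_2$. Markovian models can also produce a spurious cusp in the excited-state pathways, since white noise violates the assumption of finite variance. Equation (6) can serve as a check on numerically exact simulations.

In Ref. [10], the measured quantity is the zero-frequency cross-covariance. For a thermal bath this equals $(2\pi/\beta)\mathcal J_{12}'(0)$, and is one limit of the function in Eq. (9). That work also notes that the double-quantum lineshape contains the memory of the summed site energies, when bath memory across the pulses is neglected. The present rule keeps that memory and isolates the cross term. It needs no transfer or annihilation rate, no separation of homogeneous from inhomogeneous widths, and no linewidths of dark states. It can distinguish, for example, a shared low-frequency motion from local modes at the exciton splitting.

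Fluctuations of the electronic coupling affect both methods in the same way. If $J$ fluctuates with spectral density $\mathcal J_J\ge0$, Eq. (9) returns $\mathcal J_{12}-\mathcal J_J$ (Appendix B), in parallel with the correction found in Ref. [10]. A positive $\mathcal K_\times$ still certifies positive correlation in a dimer.

In Ref. [15], as in earlier photon-echo work [12,13], bath information was obtained from short coherence and detection times. We use the same idea in the final step of Eq. (6). Physically, the cusp is the pre-resonant impulsive Raman response [19,20]. Raman polarization is known to reflect mode symmetry [21], and the Raman response of aggregates has been analyzed before [22]. The combination $3\perp-\parallel$ is the one used to remove diagonal peaks in 2D infrared spectra [23]. The new elements here are the exact removal of SE and ESA in Eq. (5), the resulting sum rule in the site basis, and the inversion formulas.

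The method has limitations. Pairs with parallel dipoles do not contribute to $\mathcal K_\times$, whereas the rule of Ref. [10] covers them. For $N>2$, Eq. (7) gives weighted sums, in which correlations of opposite sign can cancel. Slow fluctuations have a small response function and are weakly visible. Coordinate-dependent dipoles and other bright bands, which become more important as the pump is detuned, lie outside the model.

The signal is also small. For the parameters of Ref. [8], $\chi_{11}$ is of order $10^4\ {\rm cm}^{-2}$, so that $\chi_{11}/\delta^2\sim10^{-2}$ at $\delta=1000\ {\rm cm}^{-1}$. We have not analyzed detector noise or a probe of finite bandwidth.

## V. Summary and Conclusions

In this work, we derived an exact relation between 2D electronic spectra and the spatial correlations of a quantum bath. The jump in slope between the rephasing and non-rephasing responses contains no excited-state contribution, and its first moment along the detection axis is linear in the bath response functions.

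For a general aggregate, one polarization combination of this moment vanishes if the baths are local, and bounds the correlations of all non-parallel pairs if the correlations are non-negative. For a dimer, it gives the cross-spectral density at all frequencies. For the model of Ref. [8], it gives the correlation length in closed form, and a second identity gives the covariance of the static disorder. None of these relations requires a solution of the exciton dynamics.

## Appendix A: The cusp at zero coherence time

We fix one orientation and one realization of $h$. We purify the thermal state with a copy of the bath, and denote the resulting vector, including the electronic ground state, by $|0\rangle$. Subtracting the Hamiltonian of the copy from $H$ gives a generator $L$ with $L|0\rangle=0$. Heisenberg operators $O(s)=e^{iLs}Oe^{-iLs}$ are unaffected by this subtraction.

Let $\mu^\pm$ and $\nu^\pm$ be the raising and lowering parts of the dipole along $\hat e$ and $\hat e'$. We write $m_j=\hat e\cdot\vec d_j$ and $m'_j=\hat e'\cdot\vec d_j$. Equation (1) gives

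$$\mu^-\mu^+|0\rangle=|m|^2|0\rangle,\qquad \mu^-L\mu^+|0\rangle=(h_e+B_e)|0\rangle,\tag{A1}$$

where $h_e=m^Thm$ is a number and $B_e=\sum_jm_j^2B_j$. The same relations hold for the probe, with $h_{e'}$ and $B_{e'}$.

The pump acts with $\mu^+$ at time $\tau/2$ and with $\mu^-$ at time $-\tau/2$. We define

$$W=[\nu^-(T+t_3),\nu^+(T)],\qquad A(\tau)=\mu^-(-\tau/2)\mu^+(\tau/2),\qquad|\psi(s)\rangle=e^{iLs}\mu^+|0\rangle .$$

The operator $W$ is bounded and independent of $\tau$. The six standard Feynman pathways [16] sum to

$$S=-\langle\psi(-\tau/2)|W|\psi(\tau/2)\rangle+\begin{cases}\langle0|A(\tau)W|0\rangle,&\tau\ge0,\\ \langle0|WA(\tau)|0\rangle,&\tau\le0.\end{cases}\tag{A2}$$

The second term is the GSB. In the first term, the two orderings in the commutator $W$ give ESA and SE.

The finite variances imply that $L\mu^+|0\rangle$ has finite norm. Hence $|\psi(s)\rangle$ is continuously differentiable, and so is the first term of Eq. (A2). That term has the same form for both signs of $\tau$. It therefore does not contribute to the cusp, whatever the dynamics of the excited states.

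For the GSB, we use $L|0\rangle=0$ and Eq. (A1) to write

$$A(\tau)|0\rangle=|m|^2|0\rangle+e^{-iL\tau/2}\mu^-\big(e^{iL\tau}-1\big)\mu^+|0\rangle=\big[|m|^2+i\tau(h_e+B_e)\big]|0\rangle+o(\tau),$$

where the remainder is small in norm. Since $A(\tau)^\dagger=A(-\tau)$, the same expansion holds for $\langle0|A(\tau)$. The right and left slopes are thus $i\langle(h_e+B_e)W\rangle$ and $i\langle W(h_e+B_e)\rangle$. The number $h_e$ cancels in their difference, leaving

$$K(T,t_3)=i\,\langle0|[B_e,W]|0\rangle .\tag{A3}$$

We expand the probe in the same way:

$$W|0\rangle=e^{iL(T+t_3)}\nu^-e^{-iLt_3}\nu^+|0\rangle=\big[|m'|^2-it_3\big(h_{e'}+B_{e'}(T)\big)\big]|0\rangle+o(t_3),$$

$$W^\dagger|0\rangle=e^{iLT}\nu^-e^{iLt_3}\nu^+|0\rangle=\big[|m'|^2+it_3\big(h_{e'}+B_{e'}(T)\big)\big]|0\rangle+o(t_3).$$

Inserting these into Eq. (A3) gives

$$K=t_3\langle[B_e,B_{e'}(T)]\rangle+o(t_3)=it_3\sum_{j,k}m_j^2\,m_k'^2\,\chi_{kj}(T)+o(t_3),$$

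which is Eq. (6). The difference quotients above are bounded by polynomials in $\|h\|$, so the derivatives commute with the disorder average.

## Appendix B: Rotational averaging and unequal baths

For molecular vectors $\vec p,\vec q,\vec u,\vec v$, we define

$$P=(\vec p\cdot\vec q)(\vec u\cdot\vec v),\qquad Q=(\vec p\cdot\vec u)(\vec q\cdot\vec v)+(\vec p\cdot\vec v)(\vec q\cdot\vec u).$$

The isotropic average of $(\hat e\cdot\vec p)(\hat e\cdot\vec q)(\hat e'\cdot\vec u)(\hat e'\cdot\vec v)$ is $(P+Q)/15$ for parallel polarizations and $(4P-Q)/30$ for perpendicular polarizations [24]. The combinations used in the text therefore have the weights

$$3(\parallel+2\perp):\ P,\qquad 3(3\perp-\parallel):\ P-Q/2,\qquad 3(3\parallel-4\perp):\ Q-P .\tag{B1}$$

For $\vec p=\vec q=\vec d_j$ and $\vec u=\vec v=\vec d_k$, the first two weights are $|\vec d_j|^2|\vec d_k|^2$ and $|\vec d_j\times\vec d_k|^2$. Together with Eqs. (2) and (6), this proves Eq. (7). Equations (8)–(11) follow directly.

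If the coupling of a dimer has a fluctuating part $B_J$, then $B_e$ acquires the term $2m_1m_2B_J$, and Appendix A is otherwise unchanged. In $K_\times$, the autocorrelation of $B_J$ has weight $4(P-Q/2)=-2|\vec d_1\times\vec d_2|^2$. Its cross-correlations with $B_1$ and $B_2$ have weight zero. Equation (9) then returns $\mathcal J_{12}-\mathcal J_J$.

We now take a harmonic bath with linear coupling, and $H_d=0$. With $V=h+\sum_kB_k(T)|k\rangle\langle k|$, the Dyson series for the ground-state block of $W$ gives

$$\partial_{t_3}^2W\big|_{t_3=0}=-m'^{T}\big(V^2+i\,\partial_TV\big)m' .$$

The commutator $[B_j,B_k(T)]=i\chi_{kj}(T)$ is a number, so $\langle[B_j,B_k(T)^2]\rangle=2i\chi_{kj}\langle B_k\rangle=0$. Equation (A3) then yields

$$\partial_{t_3}^2K\big|_{t_3=0}=\sum_{j,k}m_j^2\Big[2m'_k(hm')_k\,\chi_{kj}(T)+i\,m_k'^2\,\dot\chi_{kj}(T)\Big].\tag{B2}$$

This is linear in $h$, so the disorder average replaces $h$ by its mean $\bar h$. We define

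$$\tilde\Omega_k=\sum_l\bar h_{kl}\frac{\vec d_k\cdot\vec d_l}{|\vec d_k|^2},\qquad \mathcal R_k(\omega)=|\vec d_k|^2\sum_j|\vec d_j|^2\mathcal J_{jk}(\omega).$$

For a dimer, Eqs. (7) and (B2) give

$$\mathcal R_1+\mathcal R_2=\mathcal K_{\rm iso},\qquad \tilde\Omega_1\mathcal R_1+\tilde\Omega_2\mathcal R_2=\frac1{2\pi}\int_0^\infty dT\,\sin(\omega T)\,{\rm Re}\,\partial_{t_3}^2K_{\rm iso}\big|_{t_3=0}.$$

These equations determine $\mathcal R_1$ and $\mathcal R_2$ whenever $\tilde\Omega_1\ne\tilde\Omega_2$. For dipoles of equal length, this condition means that the mean site energies differ. With $\mathcal J_{12}$ from Eq. (9), we obtain

$$\mathcal J_{kk}=\frac{\mathcal R_k-|\vec d_1|^2|\vec d_2|^2\mathcal J_{12}}{|\vec d_k|^4}.$$

## Appendix C: Pump of finite duration

We work in the frame rotating at the band center and define

$$\kappa_p=\int ds\,\big\|(\partial_s+iL)^p f(s)\,\mu^+|0\rangle\big\| .$$

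Since the spectral measure of $L$ in the state $\mu^+|0\rangle$ is the linear absorption spectrum, $\kappa_p$ depends only on $f$ and the absorption moments up to order $2p$. We assume these are finite for $p\le4$, as they are for a harmonic bath with a cutoff. We also set $w=2\|\nu^+\|^2\ge\|W\|$.

For a pump with detuning $\delta$, the signal is

$$P_\delta=\iint ds_+ds_-\,f(s_+)f(s_-)\,e^{-i\delta(s_+-s_-)}\,S\Big(s_+-s_-,\;T-\frac{s_++s_-}2,\;t_3\Big).$$

By Eq. (A2), this equals $\langle0|W|\phi_g\rangle+\langle\phi_g|W|0\rangle-\langle\phi_e|W|\phi_e\rangle$, where

$$|\phi_e\rangle=\int ds\,e^{-i\delta s}f(s)|\psi(s)\rangle,\qquad |\phi_g\rangle=\int ds\,f(s)\,e^{iLs}\mu^-\int_0^\infty du\,e^{i\delta u}|v_s(u)\rangle,$$

and $|v_s(u)\rangle=f(s-u)e^{-iLu}\mu^+|0\rangle$.

Two integrations by parts give $\|\phi_e\|\le\kappa_2/\delta^2$. The excited-state term is therefore at most $w\kappa_2^2/\delta^4$.

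Averaging over $\pm\delta$ replaces $e^{i\delta u}$ by $\cos\delta u$ in $|\phi_g\rangle$. Four integrations by parts give

$$\int_0^\infty du\,\cos(\delta u)\,v_s(u)=-\frac{v_s'(0)}{\delta^2}+\frac1{\delta^4}\int_0^\infty du\,(\cos\delta u-1)\,v_s^{(4)}(u).$$

The last term has norm at most $2\kappa_4/\delta^4$. Because $\kappa_0=|m|\int|f|\,ds$, it changes $|\phi_g\rangle$ by at most $2\kappa_0\kappa_4/\delta^4$, and the signal by at most $4w\kappa_0\kappa_4/\delta^4$.

For the leading term, Eq. (A1) gives

$$\mu^-|v_s'(0)\rangle=-\big[f'(s)|m|^2+if(s)(h_e+B_e)\big]|0\rangle .$$

Since $\int ff'\,ds=0$, its contribution to $|\phi_g\rangle$ is $i\delta^{-2}\int ds\,f(s)^2\,[h_e+B_e(s)]|0\rangle$. By Eq. (A3) and stationarity, its contribution to $\bar P$ is

$$\frac i{\delta^2}\int ds\,f(s)^2\langle[W,B_e(s)]\rangle=-\frac1{\delta^2}\int ds\,f(s)^2K(T-s,t_3).$$

Adding the two error terms proves Eq. (12). For an ensemble, both the signal and the bound are averaged over orientations and disorder.

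## Appendix D: Inhomogeneous broadening

In the rotating frame, the site energies of the model dimer are $a\pm b$. In this Appendix, $a$ and $b$ include their static parts. They are independent Gaussian variables with means $0$ and $\epsilon/2$, so that

$${\rm Re}\langle a(T)a\rangle=C_a+s_a,\qquad {\rm Re}\langle b(T)b\rangle=C_b+s_b+\epsilon^2/4 .\tag{D1}$$

Let $Z$ and $X$ be the Pauli matrices on the site labels. For orthogonal unit dipoles, the weight $Q-P$ in Eq. (B1) equals $Z_{jk}Z_{ln}+X_{jk}X_{ln}$, where $j,k$ label the pump and $l,n$ the probe. Hence $Y$ is the sum of two signals. In the first, the dyads $mm^T$ and $m'm'^T$ are both replaced by $Z$, and in the second by $X$. We label the corresponding operators $A_Z,W_Z$ and $A_X,W_X$.

Let $\sigma_j^-$ be the lowering operator of site $j$, and let $z_j=1-2n_j$. The Heisenberg equation is $i\dot\sigma_1^-=(a+b)\sigma_1^-+Jz_1\sigma_2^-$, and similarly for site 2. At $t_3=0$, with all operators evaluated at time $T$, it gives

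$$W_Z=z_1-z_2,\qquad i\partial_{t_3}W_Z=aW_Z+b(z_1+z_2)-2J(\sigma_1^+\sigma_2^--\sigma_2^+\sigma_1^-),$$

$$W_X=0,\qquad i\partial_{t_3}W_X=2Jz_1z_2 .$$

The term proportional to $J$ in the first line equals $\frac i2\partial_TW_Z$, and is removed by the definition of $Y_1$. The remaining operators take the following values:

| Operator | Ground state | Single excitation subspace |
|---|---|---|
| $W_Z$ | $0$ | $-2Z$ |
| $z_1+z_2$ | $2$ | $0$ |
| $z_1z_2$ | $1$ | $-1$ |

The term $aW_Z$ thus acts only in the single excitation subspace. There the evolution factorizes into a part involving $a$ and a part involving $b$ and the electronic state. Let $U_\pm$ be the time-ordered exponential of $-i\int_{\pm\tau/2}^Ta(s)\,ds$. The contribution of $aW_Z$ to $Y_1$ is $\varphi Y_0$, where Wick's theorem gives

$$\varphi=\frac{\langle U_-^\dagger a(T)U_+\rangle}{\langle U_-^\dagger U_+\rangle}=i\int_0^{T+\tau/2}\langle a(u)a\rangle^*du-i\int_0^{T-\tau/2}\langle a(u)a\rangle\,du .$$

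At $\tau=0$, we have $\varphi=-\int_0^T\chi_a\,dt$ and $-i\partial_\tau\varphi={\rm Re}\langle a(T)a\rangle$.

For the term $2Jz_1z_2$, the sign change in the table cancels the minus sign in Eq. (A2). Since $\langle\psi(-\tau/2)|\psi(\tau/2)\rangle=\langle A(\tau)\rangle$, the ground and excited contributions are equal. Collecting terms, we find

$$Y_1=\varphi Y_0+4J\langle A_X(\tau)\rangle+2\begin{cases}\langle A_Z(\tau)\,b(T)\rangle,&\tau\ge0,\\ \langle b(T)\,A_Z(\tau)\rangle,&\tau\le0.\end{cases}\tag{D2}$$

Both $Z$ and $X$ are traceless, so the expansion in Appendix A gives $A_Z=2ib\tau+o(\tau)$ and $A_X=2iJ\tau+o(\tau)$. Setting $\tau=0$ in Eq. (D2) proves Eq. (13). Averaging the two one-sided derivatives gives

$$M_{11}=-M_{10}\int_0^T\chi_a\,dt+M_{00}\,{\rm Re}\langle a(T)a\rangle+4\,{\rm Re}\langle b(T)b\rangle+8J^2,$$

which together with Eq. (D1) proves Eq. (14).

Finally, $M_{00}=2\langle{\rm tr}[Z(T)Z]\rangle$, where the trace is over the two sites. The equation of motion $\ddot Z=-4J^2Z+4JbX$ gives $M_{00}=4-8J^2T^2+\dots$, as used in the text.

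## References

1. D. M. Jonas, Annu. Rev. Phys. Chem. **54**, 425 (2003).
2. G. S. Engel *et al.*, Nature **446**, 782 (2007).
3. H. Lee, Y.-C. Cheng and G. R. Fleming, Science **316**, 1462 (2007).
4. C. Olbrich, J. Strümpfer, K. Schulten and U. Kleinekathöfer, J. Phys. Chem. B **115**, 758 (2011).
5. V. Tiwari, W. K. Peters and D. M. Jonas, Proc. Natl. Acad. Sci. USA **110**, 1203 (2013).
6. J. Cao *et al.*, Sci. Adv. **6**, eaaz4888 (2020).
7. D. Abramavicius and S. Mukamel, J. Chem. Phys. **134**, 174504 (2011).
8. J. Lim, D. J. Ing, J. Rosskopf, J. Jeske, J. H. Cole, S. F. Huelga and M. B. Plenio, J. Chem. Phys. **146**, 024109 (2017); arXiv:1701.00045.
9. C. Heshmatpour, J. Hauer and F. Šanda, J. Chem. Phys. **156**, 084114 (2022).
10. E. R. Bittner and C. Silva-Acuña, "A linewidth sum rule reveals hidden noise correlations in molecular aggregates," arXiv:2612.28586 (2026).
11. E. R. Bittner and C. Silva-Acuña, "Recovering correlated noise from nonlinear spectra: Geometric inversion in an exciton dimer," arXiv:2612.19406 (2026).
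12. M. Cho, J.-Y. Yu, T. Joo, Y. Nagasawa, S. A. Passino and G. R. Fleming, J. Phys. Chem. **100**, 11944 (1996).
13. S. T. Roberts, J. J. Loparo and A. Tokmakoff, J. Chem. Phys. **125**, 084502 (2006).
14. I. Gustin, C. W. Kim, D. W. McCamant and I. Franco, "Mapping electronic decoherence pathways in molecules," arXiv:2306.08574 (2023).
15. R. de Wit, J. Keeling, B. W. Lovett and A. W. Chin, "Extracting coupling-mode spectral densities with two-dimensional electronic spectroscopy," arXiv:2503.21685 (2025).
16. S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).
17. R. L. Fulton and M. Gouterman, J. Chem. Phys. **35**, 1059 (1961).
18. U. Weiss, *Quantum Dissipative Systems*, 4th ed. (World Scientific, 2012).
19. A. C. Albrecht, J. Chem. Phys. **34**, 1476 (1961).
20. Y.-X. Yan, E. B. Gamble and K. A. Nelson, J. Chem. Phys. **83**, 5391 (1985).
21. O. S. Mortensen and S. Hassing, Adv. Infrared Raman Spectrosc. **6**, 1 (1980).
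22. M. F. Gelin, E. Thyrhaug, L. Chen, R. Borrelli and W. Domcke, Chem. Phys. **528**, 110495 (2020).
23. M. T. Zanni, N.-H. Ge, Y. S. Kim and R. M. Hochstrasser, Proc. Natl. Acad. Sci. USA **98**, 11265 (2001).
24. R. M. Hochstrasser, Chem. Phys. **266**, 273 (2001).
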